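\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BA{\mathbb{A}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sD{\mathsf{D}}
\def\sH{\mathsf{H}}
\def\sM{\mathsf{M}}
\def\sN{\mathsf{N}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\def\sV{\mathsf{V}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\def\cH{\mathcal{H}}
\def\Dc{\sD^{\operatorname{c}}}
\def\Df{\sD^{\operatorname{f}}}
\def\HH{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\RHom{\operatorname{RHom}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\opp{\operatorname{op}}
\newcommand\LT[1]{\otimes^{\mathrm{L}}_{#1}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

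\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Sparseness of t-structures]{Sparseness of t-structures in
triangulated categories generated by a silting object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm, J\o rgensen, and Yang proved that the triangulated category
generated by a spherical object has non-trivial t-structures or
non-trivial co-t-structures, but not both. We extend their
classification to large classes of generators with local
endomorphism ring.

We then remove locality. The perfect complexes over an artinian ring,
a noetherian algebra, or a connective DG analogue of these, have a
bounded t-structure only if the ring is regular. No hypothesis on
finitistic or Krull dimension is needed.

Biswas, Chen, Manali Rahul, Parker, and Zheng asked if the same is
true for all coherent rings. We show that it fails for a left and
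right noetherian domain of Krull dimension one.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\sT$ be a triangulated category which is classically generated by
an object $s$, and let $\Gamma$ be the graded ring with
$\Gamma^i = \sT(s,\Sigma^i s)$.

Holm, J\o rgensen, and Yang \cite[thm.\ A]{HJY} studied the case where
$\sT$ is algebraic over an algebraically closed field $k$ and
$\Gamma = k[X]/(X^2)$ with $X$ in degree $w$. Up to suspension, and
disregarding trivial structures, they found one co-t-structure and no
t-structure for $w \leq 0$, and the reverse for $w \geq 1$. Bonfert
\cite[thm.\ 3.3]{Bf} has extended this to $\mathbb{P}^n$-objects, where
$\Gamma = k[X]/(X^{n+1})$. This paper has three results on how far
t-structures and co-t-structures exclude each other.

First, the classification requires no base field, no enhancement, and
very little information about $\Gamma$.

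{\bf Theorem A. }
{\em
Suppose that $\Gamma^0$ is local with nilpotent radical, that
$\Gamma^i = 0$ for $|i| \gg 0$, and that $\Gamma$ is not a division
ring.
\begin{enumerate}
\item If $\Gamma^{>0} = 0$, then each t-structure in $\sT$ is trivial,
and up to (de)suspension there is exactly one non-trivial
co-t-structure.
\item If $\Gamma^{<0} = 0$ and $\Gamma^0$ is a division ring, then each
co-t-structure in $\sT$ is trivial, and up to (de)suspension there is
exactly one non-trivial t-structure.
\end{enumerate}
}

For $\Gamma = k[X]/(X^{n+1})$ with $n \geq 1$, part (i) is the case
$w \leq 0$ and part (ii) is the case $w \geq 1$.

Secondly, we drop locality. If $R$ is any connective DG ring, then the
compact derived category $\Dc(R)$ has the silting object $R$, and hence
a bounded co-t-structure. It may have non-trivial t-structures for
uninteresting reasons, as $R = k \times k[X]/(X^2)$ shows, so we ask for
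bounded ones. The following is our main result.

{\bf Theorem B. }
{\em
Let $R$ be a connective DG ring satisfying one of the following.
\begin{itemize}
\item[{\rm (a)}] The ring $\HH^0 R$ is right artinian, and each
$\HH^i R$ is a finitely generated right $\HH^0 R$-module.
\item[{\rm (b)}] $R$ is a DG algebra over a commutative noetherian ring
$C$, and each $\HH^i R$ is a finitely generated $C$-module.
\end{itemize}
Then $\Dc(R)$ has a bounded t-structure if and only if
$\Dc(R) = \Df(R)$.
}

Here $\Df(R)$ consists of the DG modules whose total cohomology is
finitely generated over $\HH^0 R$. In particular, {\em the perfect
complexes over a finite dimensional algebra have a bounded t-structure
if and only if the algebra has finite global dimension}. In the setting
of \cite{HJY}, with no condition on the generator, we get the following.

{\bf Corollary. }
{\em
Let $k$ be an algebraically closed field. Suppose that $\sT$ is
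$k$-linear, algebraic, and idempotent complete, with finite dimensional
$\Hom$ spaces and a classical generator. Then $\sT$ has both a bounded
t-structure and a bounded co-t-structure if and only if
$\sT \simeq \Dc(R)$ for a smooth and proper connective DG $k$-algebra
$R$.
}

Antieau, Gepner, and Heller \cite[conj.\ 1.5]{AGH} conjectured the
analogue of Theorem B for noetherian schemes of finite Krull dimension.
This was proved by Smith \cite{Sm} in the affine case and by Neeman
\cite{N} in general. The closest earlier result is due to Biswas, Chen,
Manali Rahul, Parker, and Zheng \cite[cors.\ 1.7 and 1.9]{BCMPZ}, who
reach the conclusion of Theorem B when $\Dc(R)^{\opp}$ has finite
finitistic dimension. They point out that the case of Artin algebras
would follow from the finitistic dimension conjecture, but a
counterexample to that conjecture has since been announced \cite{O}.
Theorem B has no such hypothesis. It also covers commutative noetherian
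rings of infinite Krull dimension.

Thirdly, \cite[question 2]{BCMPZ} asks if a bounded t-structure in
$\Dc(R)$ forces regularity for every coherent ring $R$. The answer is
no, even for noetherian rings.

{\bf Theorem C. }
{\em
There is a left and right noetherian domain $R$ of Krull dimension one
such that each finitely generated left $R$-module has finite projective
dimension, while each simple right $R$-module has infinite projective
dimension. The category $\Dc(R)$ of perfect complexes of right modules
has a bounded t-structure, but $\Dc(R) \neq \Df(R)$.
}

So ``artinian'' cannot be weakened to ``noetherian'' in Theorem B(a).
The more general \cite[question 1]{BCMPZ} also has a negative answer.

Sections \ref{sec:morphisms} to \ref{sec:free} collect the tools, and
Sections \ref{sec:A} to \ref{sec:C} prove the theorems. The rest of the
introduction fixes terminology and records where the methods come from.

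\subsection{t-structures and co-t-structures}

We use the conventions of \cite{HJY}. For classes of objects $\sM$ and
$\sN$, the class $\sM * \sN$ consists of the middle terms of
distinguished triangles $m \rightarrow x \rightarrow n$ with
$m \in \sM$, $n \in \sN$. The operation $*$ is associative. A torsion
pair consists of full subcategories $\sM$, $\sN$, closed under finite
sums and summands, with $\sT(\sM,\sN) = 0$ and $\sT = \sM * \sN$. It is
a t-structure when $\Sigma\sM \subseteq \sM$, a co-t-structure when
$\Sigma^{-1}\sM \subseteq \sM$, trivial when $\sM$ or $\sN$ is zero, and
bounded when $\bigcup_i \Sigma^i\sM = \bigcup_i \Sigma^i\sN = \sT$. The
heart of a t-structure is the abelian category $\sM \cap \Sigma\sN$.

Each half of a torsion pair is the perpendicular category of the other.
Hence two torsion pairs with $\sM \subseteq \sM'$ and
$\sN \subseteq \sN'$ are equal; see \cite[lem.\ 3.2]{HJY}.

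\subsection{DG rings}

Gradings are cohomological, and modules are right modules unless we say
otherwise. A DG ring $R$ is connective if $\HH^{>0}R = 0$. Its derived
category $\sD(R)$ then has a standard t-structure, and we write
$\sD^{\leq n}(R)$ for the DG modules with $\HH^{>n} = 0$. The subcategory
$\Dc(R)$ of compact objects is the thick subcategory generated by $R$.
The functor $\RHom_R(-,R)$ gives an equivalence
\begin{equation}
\label{equ:duality}
  \Dc(R)^{\opp} \simeq \Dc(R^{\opp}),
\end{equation}
so $\Dc(R)$ has a bounded t-structure if and only if $\Dc(R^{\opp})$
does. A DG algebra $R$ over a field $k$ is proper if
$\dim_k \HH^* R < \infty$, and smooth if $R$ is compact over
$R^{\opp} \otimes_k R$.

\subsection{Methods}

Theorem A rests on a formula of the same kind as the amplitude
inequalities of \cite{J}.

For Theorem B we extend the given t-structure to $\sD(R)$, as is done in
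\cite{Sm} and \cite{N}. The new step is to extend it further to
bimodules. This lets us truncate the diagonal bimodule and filter the
pieces by powers of the radical inside the unknown heart. That a
decomposition of the diagonal bounds generation time is familiar from
\cite{Ro}. We exploit it through ghost maps, see \cite{Ch}, and a
local-to-global argument in the manner of \cite[lem.\ 4.5]{BM}.

The ring in Theorem C is the intersection of a division ring with a ring
which has the desired homological behaviour. Rings with prescribed
completions are constructed in a similar spirit in commutative algebra,
see \cite{He}. Our division ring is one of Cohn's free fields.

\section{Morphisms in $\sT$}
\label{sec:morphisms}

In this section $\Gamma^0$ is local with nilpotent radical $J$, and we
are in one of two cases: (i) $\Gamma^{>0} = 0$, or (ii)
$\Gamma^{<0} = 0$ and $J = 0$. Set
\[
  p = \inf\{\, i \mid \Gamma^i \neq 0 \,\}, \qquad
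  q = \sup\{\, i \mid \Gamma^i \neq 0 \,\}.
\]
Thus $q = 0$ in case (i) and $p = 0$ in case (ii).

\begin{Definition}
A {\em presentation} of a non-zero object $x$ is a relation
\begin{equation}
\label{equ:presentation}
  x \in \Sigma^{-n_1}s * \cdots * \Sigma^{-n_r}s
\end{equation}
with $n_1 \geq \cdots \geq n_r$ in case (i) and
$n_1 \leq \cdots \leq n_r$ in case (ii). It is {\em minimal} if $r$ is
as small as possible. Its {\em range} is $[\min n_j, \max n_j]$.
\end{Definition}

The following lemma is known; see \cite[sec.\ 4.3]{Bo} and \cite{IY} for
case (i) and \cite{Al} for case (ii).

\begin{Lemma}
Each non-zero object of $\sT$ has a presentation.
\end{Lemma}

\begin{proof}
In case (i) the object $s$ is silting. By \cite[prop.\ 2.8]{IY}, each
object lies in $\Sigma^{-b}P^b * \cdots * \Sigma^{-a}P^a$ for some
$a \leq b$, where the $P^i$ are summands of finite sums of copies of $s$.
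Since $\Gamma^0$ is local, the $P^i$ are themselves such sums.

In case (ii), let $\sT'$ be the triangulated subcategory consisting of
$0$ and the objects satisfying \eqref{equ:presentation} for some
integers $n_j$ in any order. If $n_j > n_{j+1}$, then each morphism
$\Sigma^{-n_{j+1}}s \rightarrow \Sigma^{1-n_j}s$ is zero or invertible,
so the two factors can be interchanged or deleted. Hence each non-zero
object of $\sT'$ has a presentation. The conditions ``all $n_j \leq 0$''
and ``all $n_j \geq 1$'' now define a bounded t-structure in $\sT'$. A
category with a bounded t-structure is idempotent complete by \cite{LC},
so $\sT' = \sT$.
\end{proof}

\begin{Lemma}
\label{lem:amplitude}
Let $F$ be a homological functor from $\sT$ to abelian groups, and write
$F^i = F\Sigma^i$. Let $x$ have a minimal presentation with range
$[a,b]$.

If $\{\, i \mid F^i s \neq 0 \,\}$ has a maximum $v$, then
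$\{\, i \mid F^i x \neq 0 \,\}$ has maximum $b+v$. If the first set has
a minimum $u$, then the second has minimum $a+u$.
\end{Lemma}

\begin{proof}
Long exact sequences give $F^i x = 0$ for $i > b+v$, respectively for
$i < a+u$. We must show that $F^{b+v}x$ and $F^{a+u}x$ are non-zero.

In case (ii), the last factor of the presentation gives a surjection
$F^{b+v}x \rightarrow F^v s$, and the first factor gives an injection
$F^u s \rightarrow F^{a+u}x$.

In case (i) we have $\Gamma^1 = 0$, so collecting factors gives
$x \in \Sigma^{-b}P^b * \cdots * \Sigma^{-a}P^a$ where each $P^i$ is a
sum of copies of $s$ and $P^a, P^b \neq 0$. Put $P^i = 0$ for
$i \notin [a,b]$. There is a triangle $z \rightarrow x \rightarrow z'$
where $z$ is the cone of $\Sigma^{-b}d$ for a morphism
$d : P^{b-1} \rightarrow P^b$, and $z'$ is built from the
$\Sigma^{-i}P^i$ with $i \leq b-2$. Hence
\[
  F^{b+v}x \cong F^{b+v}z \cong \Coker F^v(d).
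\]
The matrix of $d$ has entries in $J$, since an invertible entry would
allow us to cancel a copy of $s$ from $P^{b-1}$ and $P^b$, contrary to
minimality. So the cokernel surjects onto $F^v s / J F^v s$, which is
non-zero because $J$ is nilpotent.

In the same way, $F^{a+u}x \cong \Ker F^u(d')$ for a morphism
$d' : P^a \rightarrow P^{a+1}$ with entries in $J$. This kernel is
non-zero because $J$ annihilates a non-zero element of $F^u s$.
\end{proof}

Write $[\inf x, \sup x]$ for the range of a minimal presentation of $x$.

\begin{Proposition}
\label{pro:Hom}
For non-zero $x,y \in \sT$ we have
\begin{align*}
  \min\{\, i \mid \sT(x,\Sigma^i y) \neq 0 \,\}
    & = \inf y - \sup x + p && \mbox{if $p$ is finite}, \\
  \max\{\, i \mid \sT(x,\Sigma^i y) \neq 0 \,\}
    & = \sup y - \inf x + q && \mbox{if $q$ is finite}.
\end{align*}
\end{Proposition}

\begin{proof}
For $x = s$, apply Lemma \ref{lem:amplitude} to $\sT(s,-)$. The
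hypotheses of this section also hold in $\sT^{\opp}$, where $x$ has a
minimal presentation with range $[-\sup x, -\inf x]$. The general case
follows by applying the lemma in $\sT^{\opp}$ to $\sT(-,y)$.
\end{proof}

\begin{Remark}
\label{rmk:canonical}
One of $p$ and $q$ is zero, so taking $x = s$ or $y = s$ shows that
$\inf$ and $\sup$ do not depend on the minimal presentation. It also
shows that
\[
  \sT^{\leq n} = \{ 0 \} \cup \{\, x \mid \sup x \leq n \,\}, \qquad
  \sT^{\geq n} = \{ 0 \} \cup \{\, x \mid \inf x \geq n \,\}
\]
are closed under sums and summands. Cutting a minimal presentation in
two gives minimal presentations of the two pieces. It follows that
$(\sT^{\geq 0},\sT^{\leq -1})$ is a co-t-structure in case (i), and that
$(\sT^{\leq 0},\sT^{\geq 1})$ is a t-structure in case (ii). We call
these canonical.
\end{Remark}

\section{Ghosts in $\sD(R)$}

The material in this section is standard. Let $R$ be a connective DG
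ring.

\begin{Definition}
A {\em ghost} is a morphism in $\sD(R)$ which is zero on cohomology. For
$d \geq 1$, an object $X$ has {\em ghost length} at most $d$ if each
composite of $d$ ghosts starting at $X$ is zero.
\end{Definition}

\begin{Remark}
\label{rmk:ghost}
The objects of ghost length at most $d$ are closed under
(de)suspensions, coproducts, and summands. If the outer terms of a
triangle $X' \rightarrow X \rightarrow X''$ have ghost lengths at most
$d'$ and $d''$, then $X$ has ghost length at most $d'+d''$, because a
composite of $d'$ ghosts starting at $X$ factors through $X''$. Since
$R$ has ghost length at most $1$, compact objects have finite ghost
length.
\end{Remark}

\begin{Lemma}
\label{lem:tower}
Suppose that $\HH^0 R$ is right noetherian and that $R \in \Df(R)$. Let
$X \in \Df(R) \cap \sD^{\leq a}(R)$. There are ghosts
$X = X_0 \rightarrow X_1 \rightarrow X_2 \rightarrow \cdots$ with
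$X_n \in \Df(R) \cap \sD^{\leq a-n}(R)$ whose composites $f_n$ sit in
triangles
\[
  P_n \longrightarrow X \stackrel{f_n}{\longrightarrow} X_n
\]
with $P_n$ compact. If some $f_n$ is zero, in particular if $X$ has
finite ghost length, then $X$ is compact.
\end{Lemma}

\begin{proof}
Choose $P \rightarrow X$ surjective on cohomology, where $P$ is a finite
sum of objects $\Sigma^{-i}R$ with $i \leq a$. Let $X_1$ be the cone.
Then $X \rightarrow X_1$ is a ghost and $\HH^i X_1$ embeds in
$\HH^{i+1}P$, so $X_1 \in \Df(R) \cap \sD^{\leq a-1}(R)$. Now iterate.
The $P_n$ are compact by the octahedral axiom, and if $f_n = 0$ then $X$
is a summand of $P_n$.
\end{proof}

\section{t-structures on bimodules}
\label{sec:bimodules}

In this section $C$ is a commutative ring and $R$ is a DG $C$-algebra
such that $R^{>0} = 0$ and each $R^i$ is free over $C$. We fix a bounded
t-structure $(\sX,\sY)$ in $\Dc(R)$ with heart $\sH$.

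We will use \cite[thm.\ A.1]{AJS}: In a triangulated category with
coproducts, the smallest subcategory which contains a given set of
compact objects and is closed under $\Sigma$, extensions, and coproducts
is the first half of a t-structure. The second half is right
perpendicular to the non-negative suspensions of the set. We say that
the set generates this t-structure. For instance, a connective DG ring
generates the standard t-structure in its derived category.

Let $(\sU,\sV)$ be the t-structure in $\sD(R)$ generated by $\sX$. Then
$\sX \subseteq \sU$ and $\sY \subseteq \sV$, so the inclusion of
$\Dc(R)$ in $\sD(R)$ is t-exact. In particular, $\sH$ is closed under
kernels, images, and cokernels in the heart of $(\sU,\sV)$.

\begin{Definition}
Let $A$ be a connective DG $C$-algebra. Write
$\sD(A,R) = \sD(A^{\opp} \otimes_C R)$ for the derived category of DG
$A$-$R$-bimodules, and $\rho : \sD(A,R) \rightarrow \sD(R)$ for the
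functor which forgets the left action.
\end{Definition}

\begin{Lemma}
\label{lem:lift}
The pair $(\rho^{-1}\sU, \rho^{-1}\sV)$ is a t-structure in $\sD(A,R)$.
\end{Lemma}

\begin{proof}
The functor $\rho$ preserves coproducts, so its left adjoint $\lambda$
preserves compact objects. Let $(\sU_A,\sV_A)$ be the t-structure
generated by $\lambda\sX$. Adjointness gives $\sV_A = \rho^{-1}\sV$.

Let $X \in \sX$. Since $R$ is K-flat over $C$, we have
$\rho\lambda X \cong A \LT{C} X$. The class of $V \in \sD(C)$ with
$V \LT{C} X \in \sU$ contains $C$ and is closed under $\Sigma$,
extensions, and coproducts. So it contains $\sD^{\leq 0}(C)$, and in
particular $A$. This shows $\rho\lambda\sX \subseteq \sU$, whence
$\rho\,\sU_A \subseteq \sU$.

Thus $\rho$ is t-exact and commutes with truncations. Since it detects
zero objects, $\sU_A = \rho^{-1}\sU$.
\end{proof}

We denote the cohomology functors of $(\sU,\sV)$ and of the t-structures
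in Lemma \ref{lem:lift} by $\cH^i$. They commute with $\rho$ and with
restriction along morphisms $A \rightarrow A'$, since these functors are
t-exact.

\begin{Remark}
\label{rmk:action}
Let $N \in \sD(R,R)$. Left multiplication gives a ring homomorphism
\[
  \HH^0 R \rightarrow \End_{\sD(R)}(\rho N), \qquad a \mapsto a_N,
\]
and $a_N$ is natural in $N$. We say that an ideal {\em kills} $N$ if it
lies in the kernel.

If $\tau$ is one of the truncation functors, then $a_{\tau N}$ and $a_N$
commute with the canonical morphism between $\rho\tau N$ and $\rho N$.
This property characterises $\tau(a_N)$, so $a_{\tau N} = \tau(a_N)$.
Hence an ideal which kills $N$ also kills each $\cH^i N$.
\end{Remark}

The following is the key to Theorem B.

\begin{Proposition}
\label{pro:key}
Let $I$ be an ideal of $\HH^0 R$ which is finitely generated as a right
ideal, and suppose that $E = \HH^0 R/I$ is semisimple. Let
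$N \in \sD(R,R)$ be killed by a power of $I$, and suppose that $\rho N$
is compact. Then $X \LT{R} N$ has finite ghost length for each
$X \in \sD(R)$.
\end{Proposition}

\begin{proof}
By Remark \ref{rmk:ghost}, the bimodules which satisfy the conclusion
form a triangulated subcategory. Since $\rho N$ is compact and
$(\sX,\sY)$ is bounded, $N$ is a finite iterated extension of the
objects $\Sigma^{-i}\cH^i N$, and $\rho\cH^i N \in \sH$. By Remark
\ref{rmk:action} we can therefore assume $\rho N \in \sH$. Suppose that
$I^n$ kills $N$. We use induction on $n$; if $n = 0$ then $N = 0$.

Note that
\begin{equation}
\label{equ:right_exact}
  V \LT{R} N \in \sU \quad \mbox{for} \quad V \in \sD^{\leq 0}(R),
\end{equation}
because this holds for $V = R$ and is preserved by $\Sigma$, extensions,
and coproducts.

Let $G$ be the kernel of the surjective morphism of DG algebras
$R \rightarrow E$. It is concentrated in non-positive degrees and
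$\HH^0 G = I$. In $\sD(R,R)$ there is a triangle
\[
  G \LT{R} N \longrightarrow N \longrightarrow E \LT{R} N,
\]
all of whose terms are in $\rho^{-1}\sU$ by \eqref{equ:right_exact}.
Applying $\cH^0$ gives a short exact sequence
\begin{equation}
\label{equ:ses}
  0 \rightarrow N' \stackrel{\iota}{\rightarrow} N
  \rightarrow N'' \rightarrow 0
\end{equation}
in the heart of $\sD(R,R)$, where $N'$ is the image of
$\cH^0(G \LT{R} N) \rightarrow N$ and $N'' = \cH^0(E \LT{R} N)$. It is
enough to prove the conclusion for $N'$ and $N''$.

Choose $a_1, \ldots, a_r \in G^0$ whose classes generate $I$ as a right
ideal. They define a morphism $R^{\oplus r} \rightarrow G$ of right DG
modules with cone in $\sD^{\leq -1}(R)$. By \eqref{equ:right_exact} the
induced morphism
$(\rho N)^{\oplus r} \rightarrow \rho\cH^0(G \LT{R} N)$ is an
epimorphism. So $\rho N'$ is the image, and $\rho N''$ the cokernel, of
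\[
  \alpha = \big( (a_1)_N, \ldots, (a_r)_N \big) :
  (\rho N)^{\oplus r} \longrightarrow \rho N.
\]
This is a morphism in $\sH$, so $\rho N'$ and $\rho N''$ are in $\sH$.
In particular they are compact.

Write $\alpha = \rho(\iota)\pi$ with $\pi$ an epimorphism. For
$b \in I^{n-1}$ we have $\rho(\iota)\, b_{N'}\, \pi = b_N \alpha = 0$
because $ba_j \in I^n$. Hence $b_{N'} = 0$. So $I^{n-1}$ kills $N'$, and
the conclusion holds for $N'$ by induction.

Finally, $E \LT{R} N$ is the restriction of an object of $\sD(E,R)$.
Restriction commutes with $\cH^0$, so $N''$ is represented by a DG
$E$-$R$-bimodule. If $X$ is K-projective, then
\[
  X \LT{R} N'' \cong (X \otimes_R E) \otimes_E N''.
\]
Since $E$ is semisimple, the complex $X \otimes_R E$ is homotopy
equivalent to a summand of a coproduct of (de)suspensions of $E$. So
$X \LT{R} N''$ is a summand of a coproduct of (de)suspensions of the
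single compact object $\rho N''$. It has finite ghost length by Remark
\ref{rmk:ghost}.
\end{proof}

\section{Free fields}
\label{sec:free}

An $n \times n$ matrix over a ring $P$ is {\em full} if it is not the
product of an $n \times (n-1)$ and an $(n-1) \times n$ matrix. By a
{\em localisation} of $P$ we mean the ring obtained by universally
inverting a set of square matrices. We need three facts.

\begin{itemize}
\item[(F1)] A localisation of a localisation of $P$ is a localisation of
$P$. This is a consequence of Cramer's rule; see \cite[sec.\ 4.2]{Co}
and \cite[ch.\ 4]{Sc}.
\item[(F2)] Free algebras over a field are free ideal rings. So is the
free product $E *_F F[y]$ when $E$ is a division ring with a central
subfield $F$; see \cite[sec.\ 5.4]{Co}.
\item[(F3)] If $P$ is a free ideal ring, then its localisation $U(P)$ at
all full matrices is a division ring which contains $P$ and is generated
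by $P$ as a division ring; see \cite[sec.\ 4.5]{Co}.
\end{itemize}

\begin{Definition}
\label{def:K}
For $j \geq 0$ set $K_j = U(\BQ\langle y_1, \ldots, y_j \rangle)$. Let
$t$ be a central variable and let $L_j = K_j(t)$ be the Ore quotient
ring of $K_j[t]$. A full matrix stays full when a free variable is
added, as one sees by setting that variable to zero. So there are
increasing unions $K = \bigcup_j K_j$ and $L = \bigcup_j L_j$. They are
countable division rings, with
$K = U(\BQ\langle y_1, y_2, \ldots \rangle)$ and $L = K(t)$.
\end{Definition}

\begin{Lemma}
\label{lem:substitution}
For each $j \geq 1$ let $\lambda_j \in \BQ(t)$ be non-zero and let
$c_j \in L_{j-1}$. Then the homomorphism
\[
  \BQ\langle y_1, y_2, \ldots \rangle \rightarrow L, \qquad
  y_j \mapsto \lambda_j y_j + c_j,
\]
sends full matrices to invertible matrices.
\end{Lemma}

\begin{proof}
Put $F = \BQ(t)$. The ring $K_j \otimes_{\BQ} F$ is a localisation of
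$F\langle y_1, \ldots, y_j \rangle$, and $L_j$ is its Ore quotient ring.
By (F1), $L_j$ is a localisation of $F\langle y_1, \ldots, y_j \rangle$.
It is then also the localisation at the set $\Phi_j$ of all square
matrices which become invertible over $L_j$. We have
$\Phi_{j-1} \subseteq \Phi_j$.

Localising $F\langle y_1, \ldots, y_j \rangle$ at $\Phi_{j-1}$ gives
$P = L_{j-1} *_F F[y_j]$, a free ideal ring by (F2). So $L_j$ is the
localisation of $P$ at $\Phi_j$. The matrices in $\Phi_j$ are full over
$P$ because they become invertible over a division ring. Hence there is
a homomorphism $L_j \rightarrow U(P)$ under $P$. It is injective since
$L_j$ is a division ring, and surjective by (F3).

An $F$-automorphism of $L_{j-1}$ extends to an automorphism of $P$ with
$y_j \mapsto \lambda_j y_j + c_j$, and hence to $U(P) = L_j$. By
induction, the homomorphism in the lemma is the inclusion followed by an
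automorphism of $L$. The inclusion inverts full matrices since it
factors through $K$.
\end{proof}

\section{Proof of Theorem A}
\label{sec:A}

We use the notation of Section \ref{sec:morphisms}. The canonical
structures of Remark \ref{rmk:canonical} are non-trivial, so it remains
to show that there are no others.

\subsection{Proof of Theorem A for t-structures}

Let $(\sX,\sY)$ be a non-trivial t-structure. For non-zero $x \in \sX$
and $y \in \sY$ we have $\sT(x,\Sigma^{\leq 0}y) = 0$, so Proposition
\ref{pro:Hom} gives
\[
  \inf y - \sup x + p \geq 1.
\]
Hence $\sup$ is bounded above on $\sX$. After (de)suspending we can
assume that its maximum is $0$, and then
\[
  \sX \subseteq \sT^{\leq 0}, \qquad
  \sY \subseteq \sT^{\geq 1-p} \subseteq \sT^{\geq 1}.
\]
In case (ii), these inclusions force $(\sX,\sY)$ to be canonical.

In case (i) we have $q = 0$, so Proposition \ref{pro:Hom} gives
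$\sT(\sY,\Sigma^{\geq 0}\sX) = 0$. Each truncation triangle therefore
splits, and each indecomposable object is in $\sX$ or in $\sY$. By the
inclusions, $s \in \sX$ and $\Sigma^{-1}s \in \sY$. So $s$ is in the
heart $\sH$, whence $\Gamma^{<0} = 0$. Moreover,
$\sT(\Sigma\sY,\Sigma\sX) = 0$ gives $\sT(\sH,\Sigma\sH) = 0$, so all
short exact sequences in $\sH$ split. The indecomposable object $s$ is
therefore simple in $\sH$, and $\Gamma = \Gamma^0$ is a division ring by
Schur's lemma. This is a contradiction.

\subsection{Proof of Theorem A for co-t-structures}

Let $(\sA,\sB)$ be a non-trivial co-t-structure. For non-zero
$x \in \sA$ and $y \in \sB$ we have $\sT(x,\Sigma^{\geq 0}y) = 0$, so
\[
  \sup y - \inf x + q \leq -1.
\]
After (de)suspending we can assume that the minimum of $\inf$ on $\sA$
is $0$, and then
\[
  \sA \subseteq \sT^{\geq 0}, \qquad \sB \subseteq \sT^{\leq -1-q}.
\]
In case (i), these inclusions force $(\sA,\sB)$ to be canonical.

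In case (ii) we have $p = 0$, and $q \geq 1$ since $\Gamma$ is not a
division ring. Proposition \ref{pro:Hom} gives $\sT(\sB,\Sigma\sA) = 0$,
so each indecomposable object is in $\sA$ or in $\sB$. But
$\inf \Sigma s = \sup \Sigma s = -1$, so $\Sigma s$ is in neither. This
is a contradiction. \hfill $\Box$

\begin{Remark}
The two uniqueness statements did not use that $\Gamma$ is bounded, but
the two non-existence statements need it. If $T$ has degree $-2$, then
the standard t-structure restricts to $\Dc(k[T])$. And the bounded
derived category of finite dimensional modules over the dual numbers,
generated by $s = k$, has a co-t-structure given by hard truncation of
projective resolutions.
\end{Remark}

\section{Proof of Theorem B}

If $\Dc(R) = \Df(R)$, then the standard t-structure restricts to a
bounded t-structure in $\Dc(R)$.

Conversely, assume that $\Dc(R)$ has a bounded t-structure. Then
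$\HH^{-i}R = \Hom(\Sigma^i R,R)$ is zero for $i \gg 0$, so
$R \in \Df(R)$. The ring $\HH^0 R$ is right noetherian in both cases.
Hence $\Df(R)$ is thick, $\Dc(R) \subseteq \Df(R)$, and Lemma
\ref{lem:tower} applies. Let $X \in \Df(R)$. We must show that $X$ is
compact.

Put $C = \BZ$ in case (a). By truncating and taking a semi-free
resolution, we can replace $R$ with a quasi-isomorphic DG $C$-algebra of
the kind considered in Section \ref{sec:bimodules}.

\subsection{Proof of Theorem B in case (a)}

The radical $I$ of $\HH^0 R$ is nilpotent and finitely generated as a
right ideal, and $\HH^0 R/I$ is semisimple. Proposition \ref{pro:key}
applies to the diagonal bimodule $N = R$ and shows that $X$ has finite
ghost length. So $X$ is compact by Lemma \ref{lem:tower}.

\subsection{Proof of Theorem B in case (b)}

First observe that $\Hom(Y,Z)$ is a finitely generated $C$-module for
$Y,Z \in \Df(R)$. This is clear when $Y$ is compact. In general, take
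the triangles $P_n \rightarrow Y \rightarrow Y_n$ of Lemma
\ref{lem:tower}. We have $\Hom(Y_n,Z) = 0$ for $n \gg 0$, and then
$\Hom(Y,Z)$ embeds in $\Hom(P_n,Z)$.

Now let $f_n : X \rightarrow X_n$ be as in Lemma \ref{lem:tower}. Let
$\mathfrak{m} = (c_1, \ldots, c_r)$ be a maximal ideal of $C$, and let
$\kappa_j$ be the Koszul complex over $C$ on $c_1, \ldots, c_j$.
Multiplication by each $c_j$ is null homotopic on $\kappa_r$, so
$\mathfrak{m}\HH^0 R$ kills the bimodule $N = R \otimes_C \kappa_r$.
Moreover, $\rho N$ is compact. Let $I \subseteq \HH^0 R$ be the preimage
of the radical of the finite dimensional $C/\mathfrak{m}$-algebra
$\HH^0 R/\mathfrak{m}\HH^0 R$. A power of $I$ kills $N$, so
$X \otimes_C \kappa_r$ has finite ghost length by Proposition
\ref{pro:key}. It lies in $\Df(R)$, so it is compact by Lemma
\ref{lem:tower}.

The top cohomological degree of $X_n$ tends to $-\infty$, so compactness
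gives an $n$ with
\[
  \Hom(X \otimes_C \kappa_r, \Sigma^r X_n) = 0.
\]
Set $M_j = \Hom(X \otimes_C \kappa_j, \Sigma^j X_n)$. Since $\kappa_j$ is
the cone of $c_j$ on $\kappa_{j-1}$, there are exact sequences
\[
  M_{j-1} \stackrel{c_j}{\longrightarrow} M_{j-1} \longrightarrow M_j
\]
of finitely generated $C$-modules. We have $M_r = 0$, so Nakayama's
lemma and descending induction give $(M_0)_{\mathfrak{m}} = 0$. But
$f_n \in M_0$, so the annihilator of $f_n$ in $C$ is not contained in
$\mathfrak{m}$.

The annihilators of $f_1, f_2, \ldots$ form an ascending chain, and we
have shown that its union lies in no maximal ideal. Hence some $f_n$ is
zero, and $X$ is compact. \hfill $\Box$

\subsection{Proof of the Corollary}

Suppose that $\sT$ has both structures, and let $(\sA,\sB)$ be the
bounded co-t-structure. Its co-heart $\sA \cap \Sigma^{-1}\sB$ has no
positive self-extensions and generates $\sT$; see \cite[sec.\ 2.3]{IY}.
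A classical generator is built from finitely many objects of the
co-heart, and their sum $M$ is a silting object. By
\cite[thm.\ 3.8]{Ke} we have $\sT \simeq \Dc(R)$ for a DG $k$-algebra
$R$ with $\HH^i R = \sT(M,\Sigma^i M)$. In particular $R$ is connective.

By \eqref{equ:duality}, Theorem B applies to both $R$ and $R^{\opp}$. So
$R$ is proper, and the quotient $E$ of $\HH^0 R$ by its radical is
compact on either side. Hence $E \otimes_k E$ is compact over
$R^e = R^{\opp} \otimes_k R$. Since $k$ is algebraically closed, each
simple $\HH^0 R^e$-module is a summand of $E \otimes_k E$. The bimodule
$R$ has finite dimensional cohomology, so it is finitely built from
these simple modules. Thus $R$ is smooth.

Conversely, let $R$ be smooth, proper, and connective. The silting
object $R$ gives a bounded co-t-structure by \cite[prop.\ 2.8]{IY}. Each
$X \in \Df(R)$ is finitely built from $X \otimes_k R$ by smoothness, and
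so is compact. Together with properness this gives $\Dc(R) = \Df(R)$,
and there is a bounded t-structure. \hfill $\Box$

\section{Proof of Theorem C}
\label{sec:C}

The quiver $A_{\infty}$ with linear orientation and radical square zero
has finite projective resolutions on one side only. We will transfer
this behaviour to a noetherian domain.

\subsection{Two auxiliary rings}

Let $K \subseteq L = K(t)$ be as in Definition \ref{def:K}, and let
$O \subseteq L$ be the $t$-adic valuation ring. It contains $K$, and
$O/tO = K$.

Let $\BA$ be the set of sequences $(a_n,b_n)_{n \geq 1}$ in $L \times L$
such that, for $n \gg 0$, we have $b_n = 0$ and $a_n$ is a fixed element
of $K$. It is a ring with termwise addition and with product
\[
  (a_n,b_n)_n \cdot (a'_n,b'_n)_n
  = (a_n a'_n, \; a_n b'_n + b_n a'_{n+1})_n.
\]
Let $\varphi_n : \BA \rightarrow L$ be the ring homomorphism which picks
out $a_n$. The common kernel of the $\varphi_n$ has square zero, and the
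quotient by it is the ring of sequences in $L$ which are eventually
constant with value in $K$. It follows that a square matrix over $\BA$
is invertible if its image under each $\varphi_n$ is invertible.

Let $B \subseteq \BA$ be the subring where all $a_n$ and $b_n$ are in
$O$. It has a descending chain of two-sided ideals
\[
  I_N = \{\, (a_n,b_n)_n \in B \mid
  a_1, \ldots, a_N, b_1, \ldots, b_{N-1} \in t^N O \,\}.
\]
The ring $B/I_N$ is finite dimensional over $K$ on both sides, hence
artinian, and its quotient by the radical is a product of $N$ copies of
$K$. An element $x$ of $\BA$ has only finitely many entries outside $O$,
so
\begin{equation}
\label{equ:absorb}
  xI_N \subseteq B \quad \mbox{and} \quad I_N x \subseteq B
  \quad \mbox{for $N \gg 0$}.
\end{equation}

\begin{Lemma}
\label{lem:dense}
There is a division subring $\Delta$ of $\BA$ such that
$\Delta + I_N = \BA$ for each $N$.
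\end{Lemma}

\begin{proof}
Let $\BA_0 \subseteq \BA$ consist of the sequences with finitely many
non-zero entries. It is countable, and $\BA_0 + I_N = \BA$. Choose a list
$u_1, u_2, \ldots$ of elements of $\BA_0$ in which each element occurs
infinitely often. By inserting zeros we can arrange that the entries of
$u_j$ are in $L_{j-1}$. Let $v_j \in I_j$ be the element with
$a_n = t^j y_j$ for $n \leq j$, with $a_n = y_j$ for $n > j$, and with
all $b_n = 0$. Define
\[
  \psi : \BQ\langle y_1, y_2, \ldots \rangle \rightarrow \BA, \qquad
  y_j \mapsto u_j + v_j.
\]
Each $\varphi_n\psi$ has the form in Lemma \ref{lem:substitution}, so
inverts all full matrices. Hence so does $\psi$, and it extends to a
homomorphism $K \rightarrow \BA$. Let $\Delta$ be the image.

Given $u \in \BA_0$ and $N$, pick $j \geq N$ with $u_j = u$. Then
$u = \psi(y_j) - v_j \in \Delta + I_N$. The lemma follows.
\end{proof}

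\subsection{The ring $R$}

Set
\[
  R = \Delta \cap B, \qquad J_N = \Delta \cap I_N.
\]
Then $R$ is a domain, and Lemma \ref{lem:dense} gives
$R/J_N \cong B/I_N$. This quotient is not a domain for $N \geq 2$, so
all $J_N$ are non-zero and $R$ is not a division ring.

If $x \in \Delta$, then $xJ_N \subseteq R$ and $J_N x \subseteq R$ for
$N \gg 0$ by \eqref{equ:absorb}. This has two consequences. First,
$\Delta$ is the left and right Ore quotient ring of $R$, so it is flat
over $R$ on both sides. Secondly, if $c \in R$ is non-zero, then taking
$x = c^{-1}$ gives $J_N \subseteq cR \cap Rc$ for $N \gg 0$. So the
quotient of $R$ by any non-zero one-sided ideal has finite length. Hence
$R$ is left and right noetherian of Krull dimension one.

It also follows that each simple $R$-module is a module over some
$B/I_N$. Let $S_n$ be $K = O/tO$, viewed as a $B$-bimodule through
$\varphi_n$. Then $S_1, S_2, \ldots$ are the simple $R$-modules on either
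side.

\subsection{Projective dimensions}

We claim that
\begin{equation}
\label{equ:Tor}
  \Tor^R_i(S_m,S_n) \neq 0 \;\Leftrightarrow\;
  n \geq m \mbox{ and } i \in \{\, n-m, \, n-m+1 \,\}.
\end{equation}

Lemma \ref{lem:dense} gives an exact sequence of $R$-bimodules
\[
  0 \rightarrow R \rightarrow \Delta \oplus B \rightarrow \BA
  \rightarrow 0.
\]
We have $S_m \LT{R} \Delta = 0$ because $S_m$ is torsion and $\Delta$ is
flat. Since $\BA$ is a free left $\Delta$-module, also
$S_m \LT{R} \BA = 0$. So $S_m \rightarrow S_m \LT{R} B$ is a
quasi-isomorphism. Its left inverse, the multiplication map
$S_m \LT{R} B \rightarrow S_m$, is therefore an isomorphism in $\sD(B)$.
Hence
\[
  S_m \LT{R} S_n \cong (S_m \LT{R} B) \LT{B} S_n \cong S_m \LT{B} S_n,
\]
and we can compute over $B$.

Let $e_n \in B$ have $a_n = 1$ as its only non-zero entry, and let
$\beta_n \in B$ have $b_n = 1$ as its only non-zero entry. Then $e_n$ is
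idempotent, and the projective module $e_n B$ consists of the elements
of $B$ whose entries other than $a_n$ and $b_n$ vanish. Left
multiplication by $\beta_n$ is a map $e_{n+1}B \rightarrow e_n B$ which
sends $(a_{n+1},b_{n+1})$ to $(0,a_{n+1})$. So
\[
  \cdots \longrightarrow e_{m+2}B
  \stackrel{\beta_{m+1}}{\longrightarrow} e_{m+1}B
  \stackrel{\beta_m}{\longrightarrow} e_m B
\]
is a projective resolution of $O$, viewed as a right $B$-module through
$\varphi_m$. Multiplying all entries by $t$ is an endomorphism of this
complex, and its mapping cone is a projective resolution of $S_m$. For
$n \geq m$, the module $e_n B$ occurs in the cone in homological degrees
$n-m$ and $n-m+1$, and for $n < m$ it does not occur. Now
$e_l B \otimes_B S_n$ is $K$ for $l = n$ and zero otherwise, and all
differentials vanish after tensoring with $S_n$. This proves
\eqref{equ:Tor}.

Fixing $m$ and letting $n$ grow in \eqref{equ:Tor} shows that each simple
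right module $S_m$ has infinite projective dimension.

On the other hand, fix $n$. By \eqref{equ:Tor}, the functor
$\Tor^R_{n+1}(-,S_n)$ vanishes on all simple right modules. It therefore
vanishes on all cyclic right modules, since these are free or of finite
length. So the left module $S_n$ has flat dimension at most $n$, and
hence projective dimension at most $n$ since $R$ is noetherian. A
finitely generated left module has a finite filtration whose quotients
are free or simple, so it has finite projective dimension.

Thus $\Dc(R^{\opp}) = \Df(R^{\opp})$ has a bounded t-structure, and so
does $\Dc(R)$ by \eqref{equ:duality}. But $S_1$ is in $\Df(R)$ and not in
$\Dc(R)$. \hfill $\Box$

\end{document}
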